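\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\cD{{\mathcal D}}
\def\kras{\mathbf{K}}
\def\sign{\mathbf{S}}
\def\phase{\mathbf{P}}
\def\rco{\R^{\rm convex}}
\def\Dfin{\cD_{\rm finite}(\sign)}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}

\title[From groups to hyperstructures]{From groups to hyperstructures: short proofs in absolute arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Connes and Consani which recovers the real numbers from the functions on the spectrum of the hyperfield $\sign$ of signs. The two hyperlaws are treated at once, as laws on the orbits of a group of automorphisms of an abelian group. We also derive their description of the functions on the spectrum of the Krasner hyperfield $\kras$ from a criterion on tensors of rank at most one, and we obtain their hyperfield $\rco$ from the fact that a dense symmetric set of rays in the plane is a hypergroup.
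\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A commutative ring $R$ can be read off from the affine line: its elements are the homomorphisms $\Z[T]\to R$, and its operations come from the coproducts $T\mapsto T\otimes 1+1\otimes T$ and $T\mapsto T\otimes T$. Looking for an arithmetic in characteristic one, A.~Connes and C.~Consani \cite{CC} applied this recipe to the hyperrings of M.~Krasner \cite{Krasner}. They call the elements of $\cD(R)=\Hom(\Z[T],R)$ the functions on $\Spec R$. For the three-element hyperfield $\sign$ of signs, the finite functions form a real line in which each algebraic number is tripled. Their function theory culminates in Theorem 8.12 of \cite{CC}: the finite functions under hyperaddition, and those with non-zero real part under hypermultiplication, are canonical hypergroups, isomorphic respectively to
$$
\R\times_{\bar\Q^c}\sign\qquad\text{and}\qquad \R^\times\times_{\bar\Q^c}\sign .
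$$
We give a short proof of this theorem (Theorem \ref{main} below). We also give short proofs of the other theorems established in \cite{CC}, which concern the hyperfield $\rco$ and the functions on $\Spec\kras$. The theorems which \cite{CC} recalls from earlier papers are not our subject. No result of \cite{CC} is assumed.

We know of no proofs of these theorems other than the original ones. J.~Jun extended the construction over $\kras$ to affine algebraic groups in \cite{Jun1}, where the computation for the line is quoted from \cite{CC}. In \cite{Jun2} he identified the $\sign$-points of a scheme with the associated real scheme.

In section \ref{sechyper} we fix the terminology. In section \ref{secconvex} we construct $\rco$. Its representation by rays in the plane is taken from \cite{CC}, \S 5.1. We replace the case-by-case verifications made there by two remarks: two open arcs which meet have a whole arc in common, and among three real numbers two have the same sign.

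In section \ref{secfun} we define the hyperoperations and prove two elementary lemmas, both present in substance in \cite{CC}. In section \ref{seckras} we show that over $\kras$ only tensors of rank zero or one impose a condition. The product of the generic point with an algebraic point then depends only on whether a certain group is finite. This dichotomy covers both laws in every characteristic, and takes the place of the eleven lemmas of \cite{CC}, \S 7.

In section \ref{secsign} we prove the main theorem. The original proof uses a classification of $\cD(\sign)$ from \cite{CC2}, a discussion of signs to compute real parts, a positivity lemma, resultants and the Nullstellensatz, a table for each law, and a gluing lemma for hypergroups. Here one linear interpolation gives the classification, the real parts and the positivity. Writing the functions by means of one-parameter subgroups turns the two tables into the single formula \eqref{law}, and the hypergroup axioms follow because \eqref{law} is a law on orbits. One step is kept from \cite{CC}, Proposition 8.9, namely the differentiation of the identity \eqref{grid}.

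\section{Hyperstructures}\label{sechyper}

A {\em canonical hypergroup} is a set with a commutative and associative addition whose values are non-empty subsets, with a neutral element $0$, such that each $x$ has a unique opposite $-x$ with $0\in x+(-x)$, and such that $x\in y+z$ implies $z\in x-y$ (reversibility). A {\em hyperfield} has in addition a distributive commutative multiplication, for which $0$ is absorbing and the non-zero elements form a group. A homomorphism preserves $0$, $1$ and products, and satisfies $\varphi(x+y)\subset\varphi(x)+\varphi(y)$. The following lemma is classical.

\begin{lem}\label{orbits}
The orbits of a group of automorphisms of an abelian group form a canonical hypergroup, the hypersum of two orbits being the set of orbits contained in their sum.
\end{lem}

\begin{proof}
The sum of two orbits is a union of orbits. Hence a hypersum of three orbits, however bracketed, is the set of orbits contained in their sum. The neutral element is $\{0\}$, the opposite of an orbit is its negative, and reversibility holds because $a=b+c$ implies $c=a-b$.
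\end{proof}

We write $\R_+^\times=(0,\infty)$. The hyperfield $\sign=\R/\R_+^\times=\{0,\pm1\}$ has $1+1=1$ and $1-1=\sign$. The hyperfield $\kras=\Q/\Q^\times=\{0,1\}$ has $1+1=\kras$. We shall also use the hypergroup $\phase=\R^2/\R_+^\times$, which consists of $0$ and the circle of rays and underlies the phase hyperfield \cite{Viro}.

\section{The hyperfield $\rco$}\label{secconvex}

In this section we study the hyperoperation on $\R$ defined in \cite{CC} by
$$
c(x,y)=\{ax+by\mid a,b>0,\ \sgn(ax+by)=a\sgn x+b\sgn y\}.
$$

\subsection{Sets of rays}

\begin{lem}\label{dense}
Let $U=-U\subset\phase$ contain $0$ and meet every open arc. Then $x+_Uy=(x+y)\cap U$ makes $U$ a canonical hypergroup.
\end{lem}

\begin{proof}
In $\phase$, a sum $x+y$ is either an open arc or a non-empty subset of $\{0,\pm x,\pm y\}$. So $x+_Uy$ is non-empty, and all the axioms except associativity are inherited. For $x,y,z,t\in U$, one has $t\in x+y+z$ in $\phase$ if and only if $x+y$ meets $t-z$. If these two sets have a common point outside $U$, both are open arcs, so they also have a common point in $U$. Hence $(x+_Uy)+_Uz=(x+y+z)\cap U$, which is symmetric in $x,y,z$.
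\end{proof}

Call a ternary relation on $\R$ {\em balanced} if it is invariant under permutations and under $(x,y,z)\mapsto(-x,-y,-z)$. Among three real numbers, two are both $\geq0$ or both $\leq 0$. A balanced relation is therefore determined by the triples with $x,y\geq0$.

\begin{lem}\label{rays}
Let $f:\R_+^\times\to\R$ be strictly increasing, and let $v:\R\to\R^2$ be the odd map with $v(x)=(1,f(x))$ for $x>0$. Then
$$
z\in c(x,y)\iff v(z)\in\R_+^\times v(x)+\R_+^\times v(y).
$$
Moreover $c$ is the only hyperoperation for which the relation $-z\in c(x,y)$ is balanced and
\begin{equation}\label{rules}
c(x,y)=(x,y)\ \text{ for }0<x<y,\qquad c(x,x)=c(x,0)=\{x\}\ \text{ for }x\geq0 .
\end{equation}
\end{lem}

\begin{proof}
The relation $0\in\R_+^\times v(x)+\R_+^\times v(y)+\R_+^\times v(z)$ is balanced. For $x,y\geq0$ it says that $-z$ lies in the set prescribed by \eqref{rules}. It is thus the only balanced relation with this property, and does not depend on $f$. For $f(x)=x$ one has $v(x)=(\sgn x,x)$, and the relation is $-z\in c(x,y)$ by the definition of $c$.
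\end{proof}

\subsection{Construction of $\rco$}

The next statement is Theorem 5.6 and Proposition 5.7 of \cite{CC}.

\begin{thm}\label{convex}
With the hyperaddition $c$ and the usual product, $\R$ is a hyperfield $\rco$. It is the only hyperfield structure on $\R$, with this product, in which $\sign$ is a sub-hyperfield and $x+y=(x,y)$ for $0<x<y$. Its automorphisms are the maps $\theta_\lambda(x)=\sgn(x)|x|^\lambda$, $\theta_\lambda(0)=0$, for $\lambda\in\R^\times$.
\end{thm}

\begin{proof}
Take $f=\log$ in Lemma \ref{rays}. Then $v$ identifies $(\R,c)$ with $(U,+_U)$, where $U$ is $\phase$ without the two vertical rays. This is a canonical hypergroup by Lemma \ref{dense}, and $c(1,1)=\{1\}$, $c(1,-1)=\{0,\pm1\}$. Distributivity is immediate from the definition of $c$.

In any hyperfield as in the statement, the opposite of $x$ is $(-1)x$, the relation $-z\in x+y$ is balanced by reversibility, and $x+x=x(1+1)=x$. So \eqref{rules} holds, and Lemma \ref{rays} gives the uniqueness.

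The multiplicative bijection $\theta_\lambda$ preserves the two characterizing properties, hence is an automorphism. Conversely, an automorphism fixes $-1$, preserves the set $\R_+^\times$ of non-zero squares, and maps the interval between two points of $\R_+^\times$ onto the interval between their images. It is thus a monotone automorphism of the group $\R_+^\times$, that is, a power.
\end{proof}

\begin{rem}{\rm
By Lemma \ref{rays}, the condition $z\in c(x,y)$ only involves the signs of $x,y,z$ and the order of their absolute values. The same rule therefore makes sense on $\sign(G)=-G\sqcup\{0\}\sqcup G$ for any dense total order $G$ without endpoints, and it is the law of \cite{CC}, \S 5.3. Any finite subset of $G$ lies in a countable subset which is itself densely ordered without endpoints, hence isomorphic to $\Q$ by Cantor's theorem. So the hypergroup axioms need only be checked for $G=\Q$, where they follow from Lemma \ref{dense} applied to the rays of rational slope. If $G$ is an ordered abelian group, its translations preserve the order, and $\sign(G)$ is a hyperfield extension of $\sign$. This is Theorem 5.10 of \cite{CC}.
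}\end{rem}

\section{Function theory for hyperrings}\label{secfun}

\subsection{The hyperoperations}

Let $R$ be $\kras$ or $\sign$, and let $*$ stand for $+$ or $\times$. For $\varphi_1,\varphi_2\in\cD(R)$, the set $\varphi_1\star\varphi_2$ consists of the $\varphi\in\cD(R)$ such that
\begin{equation}\label{def}
P(X*Y)=\sum_i A_i(X)B_i(Y)\quad\Longrightarrow\quad\varphi(P)\in\sum_i\varphi_1(A_i)\varphi_2(B_i)
\end{equation}
for all polynomials $P,A_i,B_i$. We call $\star$ the hyperaddition or the hypermultiplication, according to the value of $*$.

Taking $P$ constant shows that $\varphi_1\star\varphi_2$ is empty unless $\varphi_1,\varphi_2$ agree on $\Z$, and that its elements then agree with them on $\Z$. Let $k=\Q$ or $k=\F_p$, according as the kernel of this common restriction is $0$ or $p\Z$. For $R=\sign$ one always has $k=\Q$. We may replace $\Z[T]$ by $k[T]$ throughout. For $k=\Q$, put $\varphi(P/n)=\varphi(P)$ for $n>0$ and clear denominators in \eqref{def}. For $k=\F_p$, a decomposition modulo $p$ lifts to $\Z$ up to terms with $p\mid A_i$, and these contribute $0$.

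\subsection{Two lemmas}

\begin{lem}\label{subst}
Let $A$ be a commutative $k$-algebra and $\rho:A\to R$ a homomorphism. For $a\in A$ put $\varphi_a(P)=\rho(P(a))$. Then $\varphi_{a*b}\in\varphi_a\star\varphi_b$.
\end{lem}

\begin{proof}
Put $X=a$, $Y=b$ in the decomposition in \eqref{def} and apply $\rho$.
\end{proof}

\begin{lem}\label{division}
Let $p_1,p_2\in k[T]$ be irreducible. Let $p$ be the monic polynomial with simple roots whose roots are the $\alpha*\beta$ with $p_1(\alpha)=p_2(\beta)=0$. Then $p\in k[T]$, and there are $F_1,F_2\in k[X,Y]$ with
\begin{equation}\label{grid}
p(X*Y)=p_1(X)F_1(X,Y)+p_2(Y)F_2(X,Y).
\end{equation}
\end{lem}

\begin{proof}
The field $k$ is perfect and the set of roots of $p$ is Galois stable, so $p\in k[T]$. As in \cite{Alon}, divide $p(X*Y)$ by $p_1(X)$ and then by $p_2(Y)$. The remainder has degree $<\deg p_1$ in $X$ and $<\deg p_2$ in $Y$. It vanishes on the grid of the $\deg p_1\times\deg p_2$ pairs of roots, so it is zero.
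\end{proof}

\section{Functions on $\Spec(\kras)$}\label{seckras}

In this section we compute both hyperoperations on $\Hom(k[T],\kras)$, for $k=\Q$ and $k=\F_p$ together. Such a homomorphism is the indicator function of the complement of a prime ideal. Let $\Omega$ be an algebraic closure of $k(\tau)$, with $\tau$ an indeterminate, and let $\rho:\Omega\to\kras$ send the non-zero elements to $1$. Every function is then of the form $\varphi_a$ with $a\in\Omega$. One has $\varphi_a=\varphi_b$ exactly when $a,b$ are algebraic and conjugate, or both transcendental. Thus the functions are the points of $\Omega/\Aut(\Omega)$. We write $\delta=\varphi_\tau$ for the generic point.

For $*=\times$, every $\varphi\in\varphi_1\star\varphi_2$ satisfies $\varphi(T)=\varphi_1(T)\varphi_2(T)$. So $\varphi_0$ is absorbing and does not occur in a product of other functions. We may therefore work in the group $(G,*)=(\Omega,+)$ or $(\Omega^\times,\times)$, whose inverse we write $a^{-1}$ in both cases. For $\alpha\in G$ algebraic, let $\Gamma_\alpha\subset G$ be the subgroup generated by the elements $\alpha'*\alpha^{-1}$, where $\alpha'$ runs through the conjugates of $\alpha$.

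\begin{thm}\label{krasner}
Let $\alpha,\beta\in G$ be algebraic, and put $\Phi=\{\varphi_a\mid a\in G\}$.

$(1)$ $\varphi_\alpha\star\varphi_\beta$ is the set of the $\varphi_{\alpha'*\beta'}$, with $\alpha',\beta'$ conjugate to $\alpha,\beta$.

$(2)$ $\delta\star\delta=\Phi$.

$(3)$ $\delta\star\varphi_\alpha=\{\delta\}$ if $\Gamma_\alpha$ is finite, and $\delta\star\varphi_\alpha=\Phi$ otherwise.
\end{thm}

The proof rests on the following criterion.

\begin{lem}\label{rank}
Let $J_j=\ker\varphi_j$, and let $\bar P$ be the image of $P(X*Y)$ in $k[X]/J_1\otimes_k k[Y]/J_2$. Then $\varphi\in\varphi_1\star\varphi_2$ if and only if $\varphi(P)=0$ whenever $\bar P=0$, and $\varphi(P)=1$ whenever $\bar P$ is a non-zero pure tensor.
\end{lem}

\begin{proof}
Let $n$ be the number of non-zero terms in the hypersum in \eqref{def}. This hypersum is $\{0\}$, $\{1\}$ or $\kras$, according as $n=0$, $n=1$ or $n\geq2$. The decomposition writes $\bar P$ as a sum of $n$ non-zero pure tensors. Conversely, any such expression of $\bar P$ lifts to a decomposition with the same $n$, because the kernel of the quotient map is $J_1\otimes k[Y]+k[X]\otimes J_2$.
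\end{proof}

\begin{proof}[Proof of Theorem \ref{krasner}]
(1) One inclusion is Lemma \ref{subst}. For the other, apply Lemma \ref{division} to the minimal polynomials of $\alpha$ and $\beta$. It gives $\bar p=0$, so any $\varphi\in\varphi_\alpha\star\varphi_\beta$ vanishes on an irreducible factor of $p$.

(2) For $a\in G$, one of $a*\tau^{-1}$ and $a*(\tau^2)^{-1}$ is transcendental. So $a=u*w$ with $u,w$ transcendental, and Lemma \ref{subst} applies.

(3) Here $\bar P=P(X*\alpha)\in k(\alpha)[X]$, which is non-zero for $P\neq0$. By Lemma \ref{rank}, the only condition on $\varphi$ is that $\varphi(P)=1$ whenever $P\neq0$ and
\begin{equation}\label{pure}
P(X*\alpha)=c\,Q(X),\qquad c\in k(\alpha)^\times,\quad Q\in k[X].
\end{equation}
Assume that $\Gamma_\alpha$ is infinite. Conjugating \eqref{pure} shows that all the $P(X*\alpha')$ have the same zeros. The finite set of zeros of $P$ in $G$ is therefore stable under $\Gamma_\alpha$, so it is empty. Thus every element of $\Phi$ satisfies the condition.

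Assume that $\Gamma_\alpha$ is finite, and let $0\neq P_0\in k[T]$. The group $\Gamma_\alpha$ is Galois stable, so $P(T)=\prod_{\gamma\in\Gamma_\alpha}P_0(T*\gamma)$ lies in $k[T]$. The polynomial $P(X*\alpha')$ does not depend on $\alpha'$, hence lies in $k[X]$. So \eqref{pure} holds, and the condition forces $\varphi(P)=1$. As $P_0$ divides $P$, we get $\varphi(P_0)=1$. Hence $\delta$ is the only function satisfying the condition.
\end{proof}

\begin{rem}{\rm
Let $k=\Q$. Part (1) is Theorem 7.1 of \cite{CC}. The group $\Gamma_\alpha$ is finite exactly when its generators are torsion. For addition this means $\alpha\in\Q$. For multiplication it means that the conjugates of $\alpha$ have a common power, that is, $\alpha^n\in\Q$ for some $n>0$. This gives Theorems 7.2 and 7.7 of \cite{CC} (in the third case of the latter, $\notin$ is a misprint for $\in$). For $k=\F_p$, the group $\Gamma_\alpha$ lies in a finite field and is always finite. Then (1)--(3) say that $\star$ is the law of Lemma \ref{orbits} on $G/\Aut(\Omega)$, which is Theorem 7.13 of \cite{CC}.
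}\end{rem}

\section{Functions on $\Spec(\sign)$}\label{secsign}

The {\em real part} of $\varphi\in\Hom(\Q[T],\sign)$ is $\re\varphi=\sup\{a\in\Q\mid\varphi(T-a)=1\}$, and $\Dfin$ is the set of functions with $\re\varphi\in\R$. Since $\varphi$ equals $1$ on the positive rationals, one has for $\alpha\in\R$
\begin{equation}\label{cut}
\re\varphi=\alpha\iff\varphi(T-a)=\sgn(\alpha-a)\quad\text{for all }a\in\Q,\ a\neq\alpha .
\end{equation}

\subsection{Description of the finite functions}

The next lemma plays the role of Lemma 8.7 of \cite{CC}. Our proof is the Bernstein expansion on a small box, obtained through the polar form as in \cite{Ramshaw}. A much stronger global statement of this kind is due to D.~Handelman \cite{Handelman}.

\begin{lem}\label{bernstein}
Let $\re\varphi_j=\alpha_j\in\R$, and let $F\in\Q[X,Y]$ satisfy $F(\alpha_1,\alpha_2)>0$. Then $F=\sum_i L_i(X)M_i(Y)$ with $\varphi_1(L_i)=\varphi_2(M_i)=1$ for all $i$.
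\end{lem}

\begin{proof}
Replace each monomial $X^rY^s$ of $F$ by $X_1\cdots X_rY_1\cdots Y_s$. The resulting polynomial $\tilde F$ is affine in each variable. By continuity there are rationals $a_j<\alpha_j<b_j$ such that $\tilde F>0$ when all the $X_r$ lie in $[a_1,b_1]$ and all the $Y_s$ lie in $[a_2,b_2]$. Apply in each variable the formula
$$
g(x)=\frac{b-x}{b-a}\,g(a)+\frac{x-a}{b-a}\,g(b),
$$
valid for affine $g$, and then put $X_r=X$, $Y_s=Y$. This writes $F$ as a combination, with positive rational coefficients, of products of the factors $X-a_1$, $b_1-X$, $Y-a_2$, $b_2-Y$. By \eqref{cut}, $\varphi_1$ is $1$ on the first two and $\varphi_2$ is $1$ on the last two.
\end{proof}

We draw two consequences. First take $\varphi_1=\varphi_2=\varphi$ and $F=\pm P(X)$, and put $X=Y=T$. Since $1+1=1$ in $\sign$, we get
\begin{equation}\label{value}
\varphi(P)=\sgn P(\alpha)\qquad\text{if }\alpha=\re\varphi\in\R\text{ and }P(\alpha)\neq0 .
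\end{equation}
Next take $F=\pm(X*Y-a)$, with $a\in\Q$ different from $\alpha_1*\alpha_2$. Then \eqref{def} and \eqref{cut} give
\begin{equation}\label{real}
\re\varphi=\re\varphi_1*\re\varphi_2\qquad\text{for }\varphi_1,\varphi_2\in\Dfin,\ \varphi\in\varphi_1\star\varphi_2 .
\end{equation}

From now on $(G,*)$ is $(\R,+)$ or $(\R^\times,\times)$, and $B\subset G$ is the subgroup of algebraic numbers. In the first case put $e(t)=t$ and $D=d/dT$. In the second put $e(t)=\exp t$ and $D=T\,d/dT$. Let $\rho:\R[[\epsilon]]\to\sign$ be the homomorphism which takes the sign of the lowest non-zero coefficient. For $(\alpha,t)\in G\times\R$ define the function $[\alpha,t]$ by
$$
[\alpha,t](P)=\rho\big(P(\alpha*e(t\epsilon))\big)=\rho\big(P(\alpha)+t\,DP(\alpha)\,\epsilon+\cdots\big).
$$
It has real part $\alpha$. Call $p\in\Q[T]$ a {\em parameter} at $\alpha$ if $p(\alpha)=0$ and $Dp(\alpha)>0$. If $\alpha\in G$ is a simple root of $p$, then one of $\pm p$ is a parameter. For any parameter $p$ at $\alpha$,
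\begin{equation}\label{param}
[\alpha,t](p)=\sgn t .
\end{equation}

\begin{lem}\label{classif}
The functions with real part $\alpha\in G$ are the $[\alpha,t]$, $t\in\R$. If $\alpha\notin B$ they all coincide. If $\alpha\in B$, then $[\alpha,t]=[\alpha,t']$ if and only if $\sgn t=\sgn t'$.
\end{lem}

\begin{proof}
If $\alpha\notin B$, then \eqref{value} determines the function. If $\alpha\in B$, let $q$ be an irreducible parameter at $\alpha$. Every non-zero polynomial is $q^nP$ with $P(\alpha)\neq0$. By \eqref{value}, a function with real part $\alpha$ is thus determined by its value on $q$, and \eqref{param} concludes.
\end{proof}

\subsection{The two hyperlaws}

Give $G\times\sign$ the componentwise hyperlaw. As in \cite{CC}, we denote by $G\times_{\bar\Q^c}\sign$ its quotient in which the three points above each $\alpha\notin B$ are identified. The product of two classes is the set of classes which meet a product of representatives.

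\begin{thm}\label{main}
For functions $\varphi_1,\varphi_2$ with real parts $\alpha_1,\alpha_2\in G$ one has
\begin{equation}\label{law}
\varphi_1\star\varphi_2=\big\{[\alpha_1*\alpha_2,\,t_1+t_2]\ \big|\ [\alpha_1,t_1]=\varphi_1,\ [\alpha_2,t_2]=\varphi_2\big\}.
\end{equation}
The functions with real part in $G$ form a canonical hypergroup under $\star$, and $[\alpha,t]\mapsto(\alpha,\sgn t)$ is an isomorphism onto $G\times_{\bar\Q^c}\sign$.
\end{thm}

\begin{proof}
The inclusion $\supset$ in \eqref{law} is Lemma \ref{subst}, because $e(t_1\epsilon)*e(t_2\epsilon)=e((t_1+t_2)\epsilon)$. Conversely let $\varphi\in\varphi_1\star\varphi_2$, and put $\alpha=\alpha_1*\alpha_2$. By \eqref{real} and Lemma \ref{classif} we can write $\varphi=[\alpha,t]$ and $\varphi_j=[\alpha_j,t_j]$. If some $\alpha_j$ is transcendental, the corresponding $t_j$ is arbitrary, and we choose it so that $t=t_1+t_2$.

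Otherwise let $p_j$ be an irreducible parameter at $\alpha_j$. Take the identity \eqref{grid}, with its sign chosen so that $p$ is a parameter at $\alpha$. Applying $D$ to $p(X*Y)$ in either variable gives $(Dp)(X*Y)$. So, differentiating \eqref{grid} at $(\alpha_1,\alpha_2)$,
$$
Dp(\alpha)=Dp_j(\alpha_j)\,F_j(\alpha_1,\alpha_2),\qquad j=1,2 .
$$
Hence $F_j(\alpha_1,\alpha_2)>0$. Decompose $F_1$ and $F_2$ by Lemma \ref{bernstein}. Since $s+s=s$ in $\sign$, \eqref{def} gives $\varphi(p)\in\varphi_1(p_1)+\varphi_2(p_2)$. By \eqref{param} this reads $\sgn t\in\sgn t_1+\sgn t_2$, that is, $t=\lambda_1t_1+\lambda_2t_2$ for some $\lambda_j>0$. As $[\alpha_j,\lambda_jt_j]=\varphi_j$, this proves \eqref{law}.

By Lemma \ref{classif} and \eqref{law}, the map in the statement is a bijection which carries $\star$ to the hyperlaw of $G\times_{\bar\Q^c}\sign$. For the axioms, consider the group of automorphisms of $G\times\R$ of the form
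$$
(\alpha,t)\mapsto(\alpha,\lambda t+h(\alpha)),\qquad\lambda>0,\quad h\in\Hom(G/B,\R).
$$
The group $G/B$ is torsion free and $\R$ is divisible, so $h(\alpha)$ takes every real value when $\alpha\notin B$. The orbits are therefore the fibers of $(\alpha,t)\mapsto[\alpha,t]$, and \eqref{law} is the law of Lemma \ref{orbits}.
\end{proof}

It remains to multiply by the functions with real part $0$.

\begin{cor}
If $\varphi_1,\varphi_2\in\Dfin$ and $\re\varphi_1=0$, their hyperproduct is the unique function $\varphi$ with $\re\varphi=0$ and $\varphi(T)=\varphi_1(T)\varphi_2(T)$. The functions with real part $0$ form an ideal isomorphic to $\sign$, and $\re$ identifies the quotient of $\Dfin$ by this ideal with the field $\R$.
\end{cor}

\begin{proof}
We use the brackets of the additive group. The hyperproduct is non-empty by Lemma \ref{subst}. Its elements satisfy the two conditions by \eqref{real} and \eqref{def}, and these determine the function because $[0,t](T)=\sgn t$. Together with \eqref{law}, this shows that the functions $[0,t]$ form an ideal, which $\varphi\mapsto\varphi(T)$ maps isomorphically onto $\sign$. By \eqref{law} the cosets of this ideal are the fibers of the surjection $\re:\Dfin\to\R$, and by \eqref{real} the induced operations are those of $\R$.
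\end{proof}

\end{document}
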